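\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{{\bf GL}}
\newcommand{\SL}{{\bf SL}}
\newcommand{\PGL}{{\bf PGL}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cT}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title[Linearization for enveloping algebras]
{On the linearization of reductive group actions on
three-dimensional enveloping algebras}
\author{Claude}
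\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}:
16S30, 16W22, 14R20.\\
{\it Key words}: enveloping algebra, reductive group, linearization,
locally nilpotent derivation, real form}

\begin{document}

\begin{abstract}
The linearization problem for a Lie algebra $\fg$ asks whether every
reductive group of automorphisms of $U(\fg)$ is conjugate to a
subgroup of $\Aut(\fg)$. We solve it for all nonabelian $\fg$ of
dimension at most three, in characteristic zero. The answer is
(a) positive unless $\fg$ is the Heisenberg algebra, and (b) negative
for the Heisenberg algebra, where we determine exactly which types of
actions can fail to be linearizable. We show also that
(c) $U(\fsl_2(\C))$ has a continuum of real forms that are not
enveloping algebras. In (a) the case of finite groups acting on
$U(\fsl_2)$ is attributed to Fleury, see \cite{Fl, Ti}.
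\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a finite dimensional Lie algebra over an algebraically
closed field $k$ of characteristic $0$. By a {\em reductive subgroup}
of $\Aut U(\fg)$ we mean a reductive algebraic group, possibly
disconnected or finite, acting faithfully and rationally by
$k$-algebra automorphisms. It is {\em linearizable} if it is
conjugate in $\Aut U(\fg)$ to a subgroup of $\Aut(\fg)$. For abelian
$\fg$ this is the usual notion for actions on affine space. All such
actions are linearizable in dimension two \cite{Kam}, but not in
dimension four \cite{Sc}, even for the group $S_3$ \cite{FM}; see
\cite{NU2} for recent noncommutative versions of the last example.

For semisimple $\fg$, finite subgroups of $\Aut U(\fg)$ were studied
by Alev and Polo \cite{AP}. Tikaradze \cite{Ti} proved that they are
abstractly isomorphic to subgroups of $\Aut(\fg)$, and asked whether
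they are linearizable. The first difficult nonabelian cases are
$\fsl_2$ and the three-dimensional Heisenberg algebra $\fh$. Dixmier
\cite{Di1, Di2} found generators for the automorphism groups of the
infinite dimensional primitive quotients of $U(\fsl_2)$ and $U(\fh)$,
and these groups are amalgamated products \cite{Al1, Fl, NU1}. The two
enveloping algebras themselves, however, have wild automorphisms
\cite{Jo, Al2}. Their finite automorphism groups are the subject of
Fleury's paper \cite{Fl}, which is the closest earlier work. According
to the account in \cite[Introduction]{Ti}, on which we rely here, she
proved that finite subgroups of $\Aut U(\fsl_2)$ are linearizable. We
claim no novelty for that statement. To our knowledge the problem has
remained open for the multiplicative group acting on $U(\fsl_2)$, and
for $U(\fh)$.

In Theorem \ref{main} we prove that all reductive subgroups of
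$\Aut U(\fg)$ are linearizable if $\fg\not\cong\fh$ is nonabelian of
dimension at most three. For $U(\fsl_2)$ this gives a classification
of the ad-semisimple elements, and of the locally finite derivations
that are not locally nilpotent, see Corollary \ref{der}. The abelian
algebra of dimension three is not considered in this paper.

Section 4 treats the Heisenberg algebra. A reductive subgroup of
$\Aut U(\fh)$ has a linear model $\Gamma\subseteq\GL_2$. By Theorem
\ref{heis}, non-linearizable actions with model $\Gamma$ exist exactly
when $\Gamma$ is finite and nonabelian and $\Gamma\cap\SL_2$ is
abelian, and then there are infinitely many of them. An explicit
action of $S_3$ is given in Example \ref{S3}. In Section 5 the same
construction, applied to complex conjugation, shows that the property
of being an enveloping algebra does not descend from $\C$ to $\R$.

We first linearize over the fraction field of the center, and then
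remove denominators one at a time. This kind of descent goes back to
Sathaye \cite{Sa}; for families of actions on the affine plane see
Kraft and Russell \cite{KR}. Each step rests on the principle that the
extreme component of a locally nilpotent derivation is locally
nilpotent, cf.\ \cite{Re} and \cite[Lemma 3.1]{FZ}. We apply it to
weight filtrations, as Dixmier did, and to the order of the pole at a
prime of the center. The idea of using such derivations to control
relations among leading terms is that of Lamy and V\'en\'ereau
\cite{LV}.

\section{Preliminaries}

\begin{sit}\label{not}
We write $U=U(\fsl_2)$, with $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$, and
we let $x,y,z=[x,y]$ be a basis of $\fh$. In this section $A$ is
either $U$ or $U(\fh)$. Its center is
$$R=k[c],\quad c=h^2-2h+4ef,\qquad\mbox{respectively}\qquad R=k[z].$$
Let $K$ be the fraction field of $R$ and $A_K=K\otimes_RA$. A
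{\em prime} is a monic linear polynomial $t\in R$, and the subscript
$(t)$ denotes localization at $tR$. The ring $A/tA$ is a domain. The
$R$-module $A$ is free on the monomials $e^ah^b$, $f^{a+1}h^b$,
respectively $x^ay^b$ ($a,b\ge0$), so $A=\bigcap_tA_{(t)}$. We will
use the following standard facts.

(a) Every automorphism of $U$ fixes $c$. Indeed, it acts on $R$ by an
affine substitution, which must fix the value $n^2-1$ of $c$ on the
unique simple module of dimension $n$, for all $n$.

(b) Complete reducibility of the adjoint action gives
$U=R\oplus[U,U]$. Hence there is a $K$-linear projection
$\pi:U_K\to K$ that kills all commutators and satisfies $\pi(U)=R$.

(c) Let $\Lambda\subseteq A$ be an $R$-subalgebra with $K\Lambda=A_K$.
If $\Lambda/t\Lambda\to A/tA$ is injective, then
$\Lambda_{(t)}=A_{(t)}$. If the latter equality holds for all $t$,
then $\Lambda=A$.

(d) If $\delta$ is a locally nilpotent derivation of a domain $D$ over
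$k$ and $\delta(v)\in vD$, then $\delta(v)=0$. This is because the
function $v\mapsto\max\{n:\delta^n(v)\ne0\}$ is additive on products.
\end{sit}

\begin{sit}\label{filt}
For a field $F\supseteq k$ let $P_F=F[X,Y]$ with the Poisson bracket
$\{X,Y\}=1$. Its even part $N_F$ is generated by
$$e=X^2/2,\qquad h=-XY,\qquad f=-Y^2/2.$$
These elements have the brackets of $\fsl_2$ and satisfy $h^2+4ef=0$,
so $N_F$ is the coordinate ring of the nilpotent cone. We put $P=P_k$
and $N=N_k$.

Let $D$ be $P$ or $N$, with $F=k$, or else $A_K$, with $F=K$ and the
commutator as bracket. If $A=U(\fh)$, then $A_K$ is the Weyl algebra
on $X=x$ and $Y=y/z$. In all cases the standard basis of $D$ is
indexed by monomials $X^iY^j$, where $i+j$ is even for $N$ and $U_K$.
Let $D_X$ and $D_Y$ be the spans of the basis elements with $j=0$ and
with $i=0$. Thus $D_X$ is $F[X]$ or $F[e]$.

Positive integral weights $\alpha,\beta$ for $X,Y$ define a filtration
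of $D$ with associated graded algebra $P_F$ or $N_F$. The bracket
lowers the weight by $\alpha+\beta$ and induces the Poisson bracket.
The leading form of $u\in D$ is denoted by $\bar u$.

We call $u\in D\setminus F$ {\em strictly nilpotent} if $\{u,\cdot\}$
is locally nilpotent. An {\em elementary automorphism} is one of the
form $\exp\{sw,\cdot\}$, where $s\in F$ and $w$ is the basis element
indexed by $X^{j+1}$ or $Y^{j+1}$, $j\ge1$. On $P$ and $N$ these are
the substitutions $Y\mapsto Y+\mu X^j$ and $X\mapsto X+\mu Y^j$, with
$j$ odd in the case of $N$.
\end{sit}

The next lemma is Dixmier's reduction \cite{Di1, Di2}, with an
equivariant supplement.

\begin{lem}\label{red}
Let $u\in D$ be strictly nilpotent.

{\rm (a)} For any weights, $\bar u$ is a scalar multiple of a power of
$X+\mu Y^j$ or of $Y+\mu X^j$, where $\mu\in F$ and $j\ge1$.

{\rm (b)} Some product of elementary automorphisms sends $u$ into
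$D_X\cup D_Y$.

{\rm (c)} Suppose that $D$ is $P$ or $N$ and that $u$ is semi-invariant
under a group of diagonal substitutions of $X,Y$. Then the factors in
{\rm (b)} can be chosen to commute with this group.
\end{lem}

\begin{proof}
(a) The derivation $\{\bar u,\cdot\}$ is locally nilpotent on the
graded algebra, since $\{\bar u,\cdot\}^n\bar v$ is either zero or the
leading form of $\{u,\cdot\}^nv$. It is then locally nilpotent on
$P_F$ in all cases, because local nilpotence passes to integral
extensions of commutative domains in characteristic $0$ \cite{Va}. By
Rentschler's theorem \cite{Re} its kernel is $F[W]$ for a variable $W$
of $P_F$. The kernel is graded, so we can take $W$ homogeneous. As a
variable has a nonzero linear term, $W$ is proportional to
$X+\mu Y^j$ or $Y+\mu X^j$. Finally, $\bar u$ is a homogeneous element
of $F[W]$.

(b) Let $d_1$ and $d_2$ be the largest exponents of $X$ and $Y$
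occurring in $u$, and assume that both are positive. Applying (a) to
the weights $(M,1)$ and $(1,M)$ with $M\gg0$, we see that $X^{d_1}$
and $Y^{d_2}$ occur in $u$. Now take the weights $(d_2,d_1)$. By (a)
the form $\bar u$ contains a pure power. So it has weight $d_1d_2$ and
contains both $X^{d_1}$ and $Y^{d_2}$. Up to symmetry and a scalar,
$$\bar u=(Y+\mu X^j)^{d_2},\qquad\mu\ne0,\quad d_1=jd_2.$$
For $N$ and $U_K$ the number $j$ is odd, as $\bar u$ is even. There is
therefore an elementary automorphism that preserves the filtration and
induces $Y\mapsto Y-\mu X^j$. It changes the leading form to
$Y^{d_2}$, so it keeps $d_2$ and lowers $d_1$. We conclude by
induction on $d_1+d_2$.

(c) In the step above $\bar u$ is semi-invariant. Hence $Y$ and $X^j$
have the same character, and the substitution commutes with the group.
\end{proof}

\begin{defi}\label{frame}
Let $G=\Aut_K(A_K)$, and define subspaces $E'\subseteq E$ of $A_K$ by
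$$E'=Ke,\quad E=\fsl_2(K),\qquad\mbox{respectively}\qquad
E'=K+KX,\quad E=K+KX+KY.$$
A {\em frame} is a subspace $gE$ with $g\in G$. Let $\cT$ be the graph
with vertices $gE$, $gE'$ and edges $(gE,gE')$, $g\in G$.
\end{defi}

The group $\Aut(A)$ acts on $\cT$, and so do the antilinear
automorphisms in Section 5. Indeed, each of them is the product of an
element of $G$ and an automorphism of $A_K$ that acts only on the
coefficients in the standard basis. The latter normalizes $G$ and
fixes $E$ and $E'$.

The following result is essentially contained in
\cite{Di1, Di2, Al1, Fl}. We prove it since $K$ is not algebraically
closed. Degrees refer to the filtration of $A_K$ in which $e,h,f$,
respectively $X,Y$, have degree one.

\begin{prop}\label{tree}
The graph $\cT$ is a tree. Frames spanned by elements of bounded
degree lie at bounded distance from $E$. The stabilizer $J$ of $E'$ in
$G$ consists of the automorphisms given by
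$$e\mapsto\lambda e,\quad h\mapsto h+Q(e)\qquad\mbox{with }Q(0)=0,$$
respectively by $X\mapsto\lambda X+\mu$,
$Y\mapsto\lambda^{-1}Y+Q(X)$. Here $\lambda\in K^\times$, $\mu\in K$,
and $Q$ is a polynomial over $K$.
\end{prop}

\begin{proof}
Put $D=A_K$. The centralizer of any element of $D_X\setminus K$ is
$D_X$. Indeed, the leading form of an element of the centralizer
Poisson commutes with a power of $X$, so we can lower its degree by
subtracting an element of $D_X$. It follows that the elements of $J$
have the stated form; for $U$ we get $Q(0)=0$ by applying $\pi$.
Conversely, all these maps are products of diagonal automorphisms and
of automorphisms $\exp\ad w$, $w\in D_X$.

Let $L$ be the stabilizer of $E$; for $U$ it is $\PGL_2(K)$. The group
$\langle L,J\rangle$ contains all elementary automorphisms. Given
$\varphi\in G$, by Lemma \ref{red} we can multiply it by an element of
this group so that $\varphi(e)$, respectively $\varphi(X)$, lies in
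$D_X$. Taking centralizers gives $\varphi(D_X)=D_X$. Thus
$\varphi(X)=\lambda X+\mu$, or $\varphi(e)=\lambda e+\mu$. In the
second case $\mu=0$, since $e$ and $\varphi(e)$ are commutators. So
$\varphi\in J$, and $G=\langle L,J\rangle$.

The subgroup $B=L\cap J$ of $J$ is defined by $\deg Q\le1$. For
$\psi\in G$ let $|\psi|$ be the maximal degree on $\psi E$, and
suppose that this maximum $d$ is attained on $\psi E'$. Let
$u\in J\setminus B$, with $m=\deg Q\ge2$. Then $\psi u$ sends $e,h,f$
to elements of degrees $d$, $md$, $(2m-1)d$, the last because
$4ef=c-h^2+2h$. In the Weyl algebra it sends $X,Y$ to elements of
degrees $d$, $md$. For $l\in L\setminus B$ the space $lE'$ contains an
element that involves $f$, respectively $Y$. Hence
$|\psi ul|=|\psi u|\ge2d$, and this maximum is attained on
$\psi ulE'$. By induction
$$|l_0u_1l_1\cdots u_rl_r|\ge2^r$$
for $u_i\in J\setminus B$, $l_i\in L$ and $l_1,\dots,l_{r-1}\notin B$.
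So $G=L*_BJ$, the graph $\cT$ is its tree \cite{Se}, and the bound on
distances follows.
\end{proof}

\begin{lem}\label{stable}
Every reductive subgroup $H\subseteq\Aut(A)$ stabilizes a frame.
\end{lem}

\begin{proof}
As the action is rational, the orbit of $E$ in $\cT$ is bounded. Since
$H$ preserves the two kinds of vertices, it fixes a vertex
\cite[I.4.3]{Se}. We may assume that this vertex is $gE'$.

Let $A=U$. By \ref{not}(a) we have $H\subseteq gJg^{-1}$, and $U_K$ is
a rational $H$-module. The affine space $g(h+eK[e])$ is $H$-stable, so
it contains an invariant. Changing $g$ by an element of $J$, we may
assume that this invariant is $g(h)$. Then $g^{-1}Hg$ fixes $h$ and
rescales $e$, hence also $f$. Thus $gE$ is stable.

Let $A=U(\fh)$. Then $H$ preserves $C=K[g(X)]$ and
$$W=\{w:[gE',w]\subseteq K\}=Kg(Y)+C.$$
The $R$-module $(W\cap A)/(C\cap A)$ is torsion free of rank one. A
nonzero finite dimensional $H$-submodule of it generates an $H$-stable
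free $R$-module of rank one. A generator of this module is an
eigenvector, as $R^\times=k^\times$. Lift it to an eigenvector
$w\in W\cap A$. Then $gE'+Kw$ is a stable frame.
\end{proof}

\section{Main theorem}

\begin{thm}\label{main}
Let $\fg$ be a nonabelian Lie algebra of dimension at most three, not
isomorphic to $\fh$. Then every reductive subgroup of $\Aut U(\fg)$ is
linearizable. In particular, every reductive subgroup of
$\Aut U(\fsl_2)$ is conjugate to a subgroup of $\PGL_2(k)$.
\end{thm}

\begin{cor}\label{der}
A locally finite derivation of $U(\fsl_2)$ is either locally nilpotent
or conjugate to $\mu\ad h$ with $\mu\in k^\times$. If $u\in U(\fsl_2)$
and $\ad u$ is semisimple, then some automorphism sends $u$ into
$kh+k[c]$.
\end{cor}

\begin{proof}
By \cite[Lemmas 2.2 and 2.3]{FZ}, the Jordan components $\delta_s$ and
$\delta_n$ of a locally finite derivation of a finitely generated
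algebra are derivations, and the eigenspaces of $\delta_s$ are the
weight spaces of a torus action. By the theorem we may assume that
$\delta_s=\mu\ad h$. If $\mu\ne0$, then $\delta_n$ preserves the
eigenspaces $ek[c,h]$ and $fk[c,h]$. So it kills $e$ and $f$ by
\ref{not}(d), and $\delta_n=0$. Both assertions follow.
\end{proof}

The proof of Theorem \ref{main} for $\fsl_2$ takes three lemmas.

\begin{sit}\label{chart}
Let $A=U$. A {\em chart} of the frame $gE$ is a pair $(g,p)$, where
$p\in R$ is monic and the elements
$$e'=p\,g(e),\qquad h'=p\,g(h),\qquad f'=p\,g(f)$$
lie in $U$. Their brackets are those of $\fsl_2$ multiplied by $p$,
and
\begin{equation}\label{cas}
4e'f'=p^2c-h'^2+2ph'.
\end{equation}
The $R$-algebra $\Lambda\subseteq U$ that they generate is free on the
standard monomials in $e',h',f'$. It is closed under the bracket
$p^{-1}[\cdot,\cdot]$, and $K\Lambda=U_K$. For a prime $t\mid p$ we
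can thus identify $\Lambda/t\Lambda$ with the Poisson algebra $N$. Let
$$I_t=\ker\,(N=\Lambda/t\Lambda\longrightarrow U/tU).$$
This is a prime ideal. We put $\fm=(e,h,f)$ and $\fp=(e,h)$ in $N$.
\end{sit}

\begin{lem}\label{key}
Either $I_t=\fm$, or $I_t=\tau(\fp)$ for a Poisson automorphism $\tau$
of $N$. In both cases $I_t\subseteq\fm$.
\end{lem}

\begin{proof}
Suppose that $1+v\in I_t$ with $v\in\fm$. The ideal $\fm$ is the sum
of the nontrivial simple $\fsl_2$-submodules of $N$, so $v$ is a sum
of Poisson brackets. It therefore lifts to $\tilde v\in\Lambda$ with
$\pi(\tilde v)=0$. Applying $\pi$ to $1+\tilde v\in tU$ gives
$1\in tR$, which is absurd. Hence $I_t\subseteq\fm$.

The elements $e,f\in U$ do not both lie in $\Lambda_{(t)}$, for
otherwise $h=[e,f]\in tU_{(t)}$. Let $w$ be one that does not, and
take $q\in R\setminus\{0\}$ of least degree with $qw\in\Lambda$. Then
$t\mid q$ and $qw\notin t\Lambda$. The class $u$ of $qw$ in $N$ is
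thus a nonzero element of $I_t$, in particular nonconstant. Moreover
$\{u,\cdot\}$ is the reduction of the locally nilpotent derivation
$p^{-1}q\ad w$ of $\Lambda$. So $u$ is strictly nilpotent.

By Lemma \ref{red} there is a product $\tau$ of elementary and linear
Poisson automorphisms such that $\tau^{-1}(I_t)$ contains a nonzero
polynomial in $e$. This ideal is prime and lies in $\fm$. So it
contains $e$, and also $h$, since $h^2=-4ef$. As $N/\fp=k[f]$, it
equals $\fp$ or $\fm$.
\end{proof}

We call a chart of a frame $V$ {\em saturated} if
$V\cap U=Re'+Rh'+Rf'$. In that case
$$[V\cap U,\,V\cap U]=p\,(V\cap U),$$
so $p$ depends only on $V$. We call it the {\em conductor} of $V$.

\begin{lem}\label{sat}
A chart of $V$ is saturated if and only if $\deg p$ is minimal among
the charts of $V$. In particular, every frame has a conductor.
\end{lem}

\begin{proof}
Charts exist, and all saturated ones have the same $p$. So it suffices
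to show that a chart that is not saturated is not minimal. For such a
chart some nontrivial $k$-linear combination of $e',h',f'$ lies in
$tU$, for some prime $t$.

Suppose that $t\nmid p$. The simple Lie algebra
$g(\fsl_2(k))\subseteq U_{(t)}$ then meets $tU_{(t)}$ nontrivially, so
is contained in it. Being perfect, it lies in $t^nU_{(t)}$ for all
$n$, which is impossible. Thus $t\mid p$, and $I_t$ contains a nonzero
linear form in $e,h,f$.

If $I_t=\fm$, then $(g,p/t)$ is a chart. Otherwise, by Lemma
\ref{key}, $I_t$ defines an irreducible curve on the cone. This curve
lies in a plane through the vertex, so it is a line through the
vertex. Changing $g$ by an element of $\PGL_2(k)$, we may assume that
$I_t=\fp$. Then $h'\in tU$ and $f'\notin tU$. By (\ref{cas}) we have
$e'f'\in t^2U$, whence $e'\in t^2U$ because $U/tU$ is a domain. Let
$d\in\PGL_2(K)$ send $(e,h,f)$ to $(t^{-1}e,h,tf)$. Then $(gd,p/t)$ is
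a chart of $V$, since its three elements are $e'/t^2$, $h'/t$, $f'$.
\end{proof}

\begin{lem}\label{const}
A reductive group $H$ acting rationally on $\fsl_2(R)$ by $R$-linear
Lie automorphisms stabilizes the image of $\fsl_2(k)$ under some
$R$-linear Lie automorphism.
\end{lem}

\begin{proof}
We have $\fsl_2(R)=\bigoplus V_i\otimes M_i$ with distinct simple
$H$-modules $V_i$ and free $R$-modules $M_i$. So
$\fsl_2(R)=R\otimes V$ for an $H$-stable $k$-subspace $V$. Reducing
modulo a prime shows that the representation $V$ is orthogonal of
determinant $1$. We may assume that it is nontrivial.

Suppose that $V^H\ne0$. Then $\dim V^H=1$, and $R\otimes V^H$ is an
orthogonal summand for the unimodular form $\tr(ab)$. So it is
generated by a matrix $h_1$ with $h_1^2=1$. The two eigenmodules of
$h_1$ in $R^2$ are free of rank one, and so we may assume that
$h_1=h$. Then $H$ multiplies $e$ and $f$ by elements of
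$R^\times=k^\times$, as required.

Suppose that $V^H=0$. Then $V$ contains no sum $\chi\oplus\chi^{-1}$
of characters, as the third character would be trivial. Hence $V$ is a
sum of distinct self-dual simple modules. By Schur's lemma these are
mutually orthogonal, and on each of them $\tr(ab)$ is an $R$-multiple
of a $k$-valued form. By unimodularity the multipliers are constants.
The alternating form $\tr([a_1,a_2]a_3)$ is $k$-valued on $V$ as well,
since its value on an $R$-basis is a unit. Thus $[V,V]\subseteq V$.
Reduction modulo a prime gives an isomorphism of Lie algebras
$V\cong\fsl_2(k)$, and we extend its inverse $R$-linearly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\em The case $\fg=\fsl_2$.} By Lemma \ref{stable} the given group $H$
has stable frames. Choose one whose conductor $p$ has least degree,
and a saturated chart $(g,p)$ of it. The group $H_0=g^{-1}Hg$
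preserves $\fsl_2(R)$. By Lemma \ref{const} we may assume that
$H_0\subseteq\PGL_2(k)$.

We claim that $p=1$. Suppose that $t\mid p$. As the chart is
saturated, $I_t\ne\fm$, so $I_t=\tau(\fp)$. Since $H$ preserves
$\Lambda$ and $tU$, the linear action of $H_0$ on $N$ preserves $I_t$,
and hence its second symbolic power $\tau(e)N$. The strictly nilpotent
element $u=\tau(e)\in I_t$ is therefore semi-invariant. By Lemma
\ref{red}(a) its leading form for the weights $(1,1)$ is a power of a
linear form in $X,Y$. So $H_0$ lies in a Borel subgroup and, being
reductive, in a torus. Changing $g$ by an element of $\PGL_2(k)$, we
may assume that $H_0$ is diagonal.

By Lemma \ref{red}(c) there is a product $\sigma$ of elementary
automorphisms, each commuting with $H_0$, such that $\sigma^{-1}(u)$
lies in $k[e]$ or $k[f]$. The prime ideal
$\sigma^{-1}(I_t)\subseteq\fm$ then contains $e$ or $f$. Define
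$\tilde\sigma\in G$ by replacing each factor $\exp\{se^m,\cdot\}$ of
$\sigma$ with $\exp\ad(sp^{m-1}e^m)$, and likewise for $f$. The powers
$e^m$, $f^m$ that occur are $H_0$-invariant, so $\tilde\sigma$
commutes with $H_0$. Hence the frame $g\tilde\sigma E$ is $H$-stable.
Moreover
$$g\exp\ad(sp^{m-1}e^m)\,g^{-1}=\exp\,(p^{-1}\ad(se'^m)),$$
so $g\tilde\sigma g^{-1}$ preserves $\Lambda$ and induces $\sigma$ on
$N$. Thus $(g\tilde\sigma,p)$ is a chart whose ideal at $t$ is
$\sigma^{-1}(I_t)$. This chart is not saturated. By Lemma \ref{sat}
its frame has a conductor of degree less than $\deg p$, contrary to
our choice. This proves the claim.

Now $\Lambda=g(U)\subseteq U$. A nonzero ideal of $U/tU$ contains a
highest weight vector for the adjoint action, that is, a power of $e$.
Since $g(e)\notin tU$ and $U/tU$ is a domain, $g$ is injective modulo
every prime $t$. By \ref{not}(c) we get $g\in\Aut(U)$, and $g$
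linearizes $H$.

\smallskip

{\em The remaining cases.} Here $\fg=k\xi\ltimes V$, where $V$ is an
abelian ideal of dimension at most two and $\ad\xi$ has an eigenvector
$v\in V$ with eigenvalue $\mu\ne0$. Let $S=S(V)$ and let $\partial$ be
the derivation $\ad\xi$ of $S$. For $u(\xi)=\sum s_i\xi^i$ with
$s_i\in S$ we have
$$[u(\xi),v]=v\,(u(\xi+\mu)-u(\xi)).$$
By \ref{not}(d), $\ad u$ is thus locally nilpotent if and only if
$u\in S$. So every automorphism $\eta$ preserves $S$. Comparing
degrees in $U(\fg)=\bigoplus S\eta(\xi)^i$ gives
$\eta(\xi)\in\chi(\eta)\xi+S$ with $\chi(\eta)\in k^\times$. In
particular $\eta\partial\eta^{-1}=\chi(\eta)\partial$.

We claim that $S=S(V')$ for a subspace $V'$ which is stable under $H$
and $\partial$ and is isomorphic to $V$ as a $\partial$-module. If
$\partial$ is not semisimple, its eigenvalues on $S$ are
$0,\mu,2\mu,\dots$. Then $\chi=1$, and $H$ preserves the generalized
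$\mu$-eigenspace $V$. If $\partial$ is semisimple, its eigenspaces are
the weight spaces of a torus $T\subseteq\GL(V)$. The algebraic group
$\chi(H)$ preserves the nonzero finitely generated subgroup of $k$
spanned by the eigenvalues, so it is finite. Hence $T\rtimes H$ is a
reductive group acting rationally on $S$. Since such actions on a line
or a plane are linearizable \cite{Kam}, we obtain a stable $V'$ with
$S=S(V')$. The $T$-modules $V$ and $V'$ are cotangent spaces at two
points of the connected fixed locus of $T$, so they are isomorphic.

Finally, choose an $H$-eigenvector $\xi'\in\xi+S$. Then $k\xi'+V'$ is
an $H$-stable Lie algebra, and the evident isomorphism
$\fg\to k\xi'+V'$ extends to an automorphism of $U(\fg)$.
\end{proof}

\section{The Heisenberg algebra}

\begin{sit}\label{type}
Let $A=U(\fh)$. The group $\GL_2=\GL(kx+ky)$ acts on $\fh$,
multiplying $z$ by the determinant. The ideal $zA$ is generated by the
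commutators, so every automorphism of $A$ rescales $z$ and acts on
$A/zA=k[x,y]$. The scaling factor is the Jacobian of the latter
action. By \cite{Kam} the action of a reductive subgroup $H$ on
$k[x,y]$ is conjugate to a linear one $H\to\GL_2$. The kernel of this
homomorphism acts trivially on all $z^nA/z^{n+1}A$, so it is trivial
by complete reducibility. The image $\Gamma\subseteq\GL_2$ is well
defined up to conjugacy, and we call it the {\em type} of $H$. The
subgroup $H_1\subseteq H$ fixing $z$ corresponds to
$\Gamma_1=\Gamma\cap\SL_2$.
\end{sit}

\begin{thm}\label{heis}
Let $\Gamma\subseteq\GL_2$ be reductive. Call it exceptional if it is
finite and nonabelian and $\Gamma_1$ is abelian.

{\rm (a)} If $\Gamma$ is not exceptional, then every reductive subgroup
of $\Aut U(\fh)$ of type $\Gamma$ is linearizable.

{\rm (b)} If $\Gamma$ is exceptional, then there are infinitely many
conjugacy classes of non-linearizable subgroups of type $\Gamma$.
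\end{thm}

For a frame $V$ we can write $V\cap A=R\oplus Rx'\oplus Ry'$ with
$p=[x',y']\in R$ monic. The polynomial $p$ depends only on $V$, and we
again call it the {\em conductor}. The conductor of $E$ is $z$. If
$1,x'',y''$ is a basis of a proper submodule of $V\cap A$, then
$\deg[x'',y'']>\deg p$.

\begin{proof}[Proof of Theorem \ref{heis}(a)]
Choose an $H$-stable frame $V$ whose conductor $p$ has least degree.
We first show that $x',y'$ can be chosen to span an $H$-stable plane.
Fix a basis of $M=(V\cap A)/R$. For $0\ne v\in M$ let $\delta(v)$ be
the largest degree of a coordinate of $\eta v$, $\eta\in H$. This
number is finite, and $\delta(rv)=\deg r+\delta(v)$ for $0\ne r\in R$.
So $\delta$ defines an $H$-stable filtration whose associated graded
$k[z]$-module $M'$ is nonnegatively graded and torsion free. An
$H$-stable graded complement to $zM'$ generates $M'$ freely. Lifting
it equivariantly to $V\cap A$ gives the required plane.

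Let $\Lambda$ be the $R$-algebra generated by $x',y'$. If $\Lambda=A$,
then comparing commutator ideals gives $p=z$, and the automorphism
$(x,y,z)\mapsto(x',y',z)$ linearizes $H$. So suppose that
$\Lambda_{(t)}\ne A_{(t)}$ for some prime $t$. By \ref{not}(c) the map
$\Lambda/t\Lambda\to A/tA$ has a kernel $I\ne0$. As the Weyl algebra
is simple, $t\mid p$. Thus $\Lambda/t\Lambda$, with the bracket
induced by $p^{-1}[\cdot,\cdot]$, is the Poisson algebra $P$, where
$X,Y$ now denote the classes of $x',y'$.

One of $x,y$ is not in $\Lambda_{(t)}$. Clearing its denominator as in
Lemma \ref{key}, we find a strictly nilpotent element in $I$. By Lemma
\ref{red} the prime ideal $I$ then contains an element $u=\tau(X)-a$,
where $\tau$ is a Poisson automorphism and $a\in k$. On the other
hand, $I$ contains no polynomial of degree one, since $1,x',y'$ is a
basis of $V\cap A$. So $I$ is not maximal. Hence $I=(u)$, where $u$ is
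irreducible, strictly nilpotent and of degree at least two.

The stabilizer $H_t$ of $tR$ is $H$ or $H_1$, so it is reductive. It
acts linearly on $P$, and $u$ is semi-invariant. By Lemma \ref{red}(a)
it preserves a line in $kx'+ky'$, so it acts diagonalizably on this
plane.

We claim that $H$ also acts diagonalizably. We may assume that
$H_t\ne H$, so that $t=z-\lambda$ with $\lambda\ne0$ and $H_t=H_1$.
The semi-invariant $p$ has a nonzero root, so $H/H_1$ is finite. The
group $H_1$ fixes $R$, hence acts on $kx'+ky'$ faithfully and with
determinant one. If it were infinite, it would be the diagonal torus
of $\SL_2$. Then $u$ would be proportional to $XY-b$ for some
$b\in k$, contradicting Lemma \ref{red}(a). So $H$ is finite and $H_1$
is abelian. Since $\Gamma$ is not exceptional, $H$ is abelian, and the
claim follows.

Choose $x',y'$ to be eigenvectors of $H$. By Lemma \ref{red}(c), a
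sequence of changes of variables $Y\mapsto Y+\mu X^j$ or
$X\mapsto X+\mu Y^j$, commuting with $H_t$, turns $u$ into a
polynomial in one variable, necessarily of degree one. If $H_t=H$, we
lift a change of the first kind by replacing $y'$ with $y'+\mu x'^j$.
Otherwise the characters of $y'$ and $x'^j$ agree on $H_1$, so their
ratio is the character of $z^i$ for some $i\ge0$. We then replace $y'$
with
$$y'+\mu\,(z/\lambda)^i\,x'^j.$$
Changes of the second kind are lifted in the same way. Each step gives
a pair of eigenvectors that generates $\Lambda$ and has commutator
$p$. For the last pair $x'',y''$ the elements $1,x'',y''$ are linearly
dependent modulo $tA$. So they span an $H$-stable frame whose
conductor has degree less than $\deg p$, a contradiction.
\end{proof}

For part (b) we glue local modifications along an orbit of primes. In
the next lemma $A$ is either $U$ or $U(\fh)$, and poles are understood
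to be primes of $R$.

\begin{lem}\label{glue}
Let $w_1,\dots,w_n\in A$ be strictly nilpotent, and let
$a_1,\dots,a_n\in K$ have pairwise disjoint sets of poles. Put
$\alpha_i=\exp\ad(a_iw_i)$ and $g=\alpha_1\cdots\alpha_n$. Assume that
\begin{equation}\label{int}
a_l\,\alpha_i(w_l)\in A_{(t)}\qquad
\mbox{for all poles $t$ of $a_i$ and all $l\ne i$.}
\end{equation}
Then $g\alpha_i^{-1}\in\Aut(A_{(t)})$ if $t$ is a pole of $a_i$, and
$g\in\Aut(A_{(t)})$ if $t$ is not a pole of any $a_i$. If a group
$\Gamma$ of ring automorphisms of $A$ permutes the pairs $(a_i,w_i)$,
then $g\Gamma g^{-1}$ preserves $A$.
\end{lem}

\begin{proof}
If $t$ is not a pole of $a_l$, then $\alpha_l\in\Aut(A_{(t)})$. If $t$
is a pole of $a_i$, write
$$g\alpha_i^{-1}=\prod_{l<i}\alpha_l\cdot
\prod_{l>i}\exp\ad\,(a_l\,\alpha_i(w_l)).$$
By (\ref{int}) all factors lie in $\Aut(A_{(t)})$. It follows that
$g^{-1}(A_{(t)})$ equals $\alpha_i^{-1}(A_{(t)})$ at the poles of
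$a_i$, and equals $A_{(t)}$ at the remaining primes. The group
$\Gamma$ permutes these rings, so it preserves their intersection
$g^{-1}(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heis}(b)]
We may assume that $\Gamma_1$ is diagonal. Let $n=[\Gamma:\Gamma_1]$,
and let $m\ge3$ be a multiple of $|\Gamma_1|$. For $\lambda\in k$ with
$\lambda^n\ne0,1$ put
$$q=(z-1)(z-\lambda),\qquad Q=(z^n-1)(z^n-\lambda^n),\qquad
a=(Q/q)^m/q.$$
The pair $(a,y^m)$ has stabilizer $\Gamma_1$. Let $(a_i,w_i)$,
$1\le i\le n$, be its $\Gamma$-orbit. Each $a_i$ has simple poles at
two of the roots of $Q$ and zeros of order $m$ at the others, and the
sets of poles are disjoint. The automorphism $\alpha=\exp\ad(ay^m)$
fixes $y$, and
$$\alpha(x)=x-m\,a\,z\,y^{m-1}.$$
So $t\alpha_i(kx+ky)\subseteq A_{(t)}$ at every pole $t$ of $a_i$. As
$w_l$ is the $m$th power of a linear form, (\ref{int}) holds. We
obtain a subgroup $H_\lambda=g\Gamma g^{-1}$ of $\Aut(A)$. It has type
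$\Gamma$, since $g\in\Aut(A_{(z)})$.

The only $\Gamma$-stable frame is $E$. Otherwise $\Gamma$ would fix a
neighbor of $E$ in the tree $\cT$, and hence a $K$-line in $Kx+Ky$.
Intersecting this line with $Rx+Ry$ and reducing modulo $z$ would give
a stable line in $kx+ky$. This is impossible, as $\Gamma$ is finite
and nonabelian. Thus $gE$ is the only $H_\lambda$-stable frame.

Its conductor can be computed locally by Lemma \ref{glue}. At a pole
$t$ of $a$ the module $\alpha E\cap A_{(t)}$ has the basis
$1,y,t\alpha(x)$, because the residues of these elements are nonzero
multiples of $1,y,y^{m-1}$. Here $[t\alpha(x),y]=tz$. The other roots
of $Q$ are treated by symmetry, and at all remaining primes $gE$ has
the same local conductor as $E$. So the conductor of $gE$ is $zQ$.

A linearizable group stabilizes a frame $\varphi E$ with
$\varphi\in\Aut(A)$, and this frame has conductor $z$. Hence
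$H_\lambda$ is not linearizable. If $H_\lambda$ and $H_\nu$ are
conjugate, then the two conductors are proportional after a rescaling
of $z$. This forces $\nu^n=\lambda^{\pm n}$.
\end{proof}

\begin{exa}\label{S3}
The smallest exceptional group is $S_3=\langle r,s\rangle$, where
$$r:(x,y,z)\mapsto(\omega x,\omega^{-1}y,z),\qquad
s:(x,y,z)\mapsto(y,x,-z),$$
and $\omega$ is a primitive cube root of unity. Put
$$\alpha=\exp\ad\Big(\frac{(z+1)^3}{z-1}\,y^3\Big),\qquad
\beta=s\alpha s,\qquad g=\alpha\beta.$$
The preceding argument applies and gives the conductor $z(z^2-1)$.
Thus $grg^{-1}=r$ and $gsg^{-1}=\alpha\beta\alpha^{-1}\beta^{-1}s$
generate a non-linearizable subgroup $S_3$ of $\Aut U(\fh)$.
\end{exa}

\section{Real forms of $U(\fsl_2)$}

In this section $k=\C$. A {\em real form} of $U$ is an $\R$-algebra
$B$ with $\C\otimes_\R B\cong U$. The enveloping algebras of
$\fsl_2(\R)$ and $\mathfrak{su}_2$ are two examples. In contrast with
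Theorem \ref{main}, there are many others.

\begin{thm}\label{real}
There are pairwise non-isomorphic real forms $B_\lambda$ of
$U(\fsl_2(\C))$, indexed by the points $\lambda$ of the upper half
plane, none of which is isomorphic to the enveloping algebra of a real
Lie algebra.
\end{thm}

\begin{proof}
Let $\theta$ be the antilinear automorphism of $U$ that sends
$(e,h,f)$ to $(-f,-h,-e)$. It is an involution and fixes $c$. Put
$$a=\frac{(c-\bar\lambda)^4}{c-\lambda},\qquad
\alpha=\exp\ad(ae^2),\qquad\beta=\theta\alpha\theta,\qquad
g=\alpha\beta.$$
Then $\alpha(e)=e$ and
$$\alpha(h)=h-4ae^2,\qquad\alpha(f)=f+2ae(h+1)-4a^2e^3.$$
For $t=c-\lambda$ we have $t^2\alpha(f)\in U_{(t)}$, while $\theta(a)$
vanishes to order four at $t$. So (\ref{int}) holds for the pairs
$(a,e^2)$ and $(\theta(a),f^2)$ at $t$, and by symmetry at
$\theta(t)$. By Lemma \ref{glue}, $\theta_\lambda=g\theta g^{-1}$ is
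an antilinear involution of $U$. Its fixed ring $B_\lambda$ is a real
form.

The only $\theta$-stable frame is $E$. Otherwise $\theta$ would fix a
neighbor of $E$ in $\cT$, that is, a line of nilpotent matrices in
$\fsl_2(K)$. Intersecting with $\fsl_2(R)$ and reducing modulo $c$, we
would get a nonzero nilpotent complex matrix proportional to its
conjugate transpose. There is no such matrix. So $gE$ is the only
$\theta_\lambda$-stable frame.

The module $M=\alpha E\cap U_{(t)}$ has the basis $e$, $t\alpha(h)$,
$t^2\alpha(f)$, since the residues of these elements are nonzero
multiples of $e,e^2,e^3$. Hence $[M,M]=tM$. By Lemma \ref{glue} and
symmetry, the conductor of $gE$ is $(c-\lambda)(c-\bar\lambda)$.

An isomorphism $B_\lambda\cong B_\nu$ extends to an automorphism of
$U$ that conjugates $\theta_\lambda$ to $\theta_\nu$. It fixes $c$, so
it preserves conductors. Therefore $\lambda=\nu$.

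Suppose finally that $B_\lambda=U(\fg_0)$ for a real Lie algebra
$\fg_0$, and let $\fg=\C\otimes_\R\fg_0$. Then $U(\fg)=U$. Comparing
Gelfand--Kirillov dimensions and largest commutative quotients shows
that $\fg$ is three-dimensional and perfect. So $\fg\cong\fsl_2(\C)$,
and $\fg=\varphi(\fsl_2(\C))$ for some $\varphi\in\Aut(U)$. The frame
$\varphi E$ is then $\theta_\lambda$-stable and has conductor $1$, a
contradiction.
\end{proof}

\end{document}
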